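# A short ultrafilter proof of the partition genericity basis theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monin and Patey proved five basis theorems for infinite subsets of partition generic sets. Their proof uses three notions of genericity, three notions of forcing, and a separate density argument for each theorem. We derive all five from one short argument. We find an ultrafilter containing the given set for which the plain Mathias construction succeeds.

## 1. Introduction

A class $\mathcal R\subseteq 2^\omega$ is *partition regular* if it is nonempty, it is closed under supersets, and every finite cover of a member of $\mathcal R$ has a part in $\mathcal R$. It is *non-trivial* if all its members are infinite. A set is *partition generic relative to $Z$* if it belongs to every non-trivial $\Pi^0_2(Z)$ partition regular class. When $Z=\emptyset$ we say *partition generic*. A function is *$H$-hyperimmune* if no $H$-computable function dominates it.

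**Theorem 1** (Monin and Patey [MP24, Theorem 1.1]).

1. If $B$ is not computable and $A$ is partition generic, then $B\not\le_T H$ for some infinite $H\subseteq A$.
2. If $B$ is not c.e. and $A$ is partition generic relative to $B$, then $B$ is not $H$-c.e. for some infinite $H\subseteq A$.
3. If $f$ is hyperimmune and $A$ is partition generic relative to $f$, then $f$ is $H$-hyperimmune for some infinite $H\subseteq A$.
4. Every partition generic set has an infinite subset of non-PA degree.
5. Every partition generic set has an infinite subset that computes no set of positive effective Hausdorff dimension, and hence no Martin-Löf random set.

**Previous work.** The pigeonhole versions, in which $A$ is arbitrary and $H$ lies in $A$ or its complement, came first. They are due to Dzhafarov and Jockusch [DJ09] for (1), Wang [W16] for (2), Patey [P17] for (3), and Liu [L12, L15] for (4) and (5). Item (1) was known for co-hyperimmune sets [H+08], and item (5) for Martin-Löf random sets [KL20]. Monin and Patey showed that all co-hyperimmune sets and all Kurtz random sets are partition generic.

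The simplest proof of Theorem 1 that I know of is the original one. It treats (1), (4) and (5) by three density lemmas for a Mathias forcing whose conditions also carry a large $\Sigma^0_1$ class. Item (1) also uses the cone avoidance basis theorem. Items (2) and (3) each require a further notion of genericity, with its own largeness notion, partition lemma and forcing.

**What is new.** We give one proof of all five items. The new idea is a fixed-point argument. Each free ultrafilter $U$ determines a family of "small" sets, which are the reservoirs on which a Mathias construction guided by $U$ could get stuck. Compactness gives an ultrafilter $V\ni A$ that avoids them all. If $U$ is maximal in a suitable sense, then $V$ determines the same small sets as $U$, so the construction guided by $V$ never gets stuck.

The proof needs no auxiliary notion of genericity, no cone avoidance basis theorem, and no lemma of [MP24]. Sections 2 and 3 contain all of it. Section 4 records further consequences.

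**Borrowed ideas.** Taking reservoirs from an ultrafilter goes back to Mathias [M77]. Quantifying over all partitions to obtain a c.e. question is standard [CJS01, DJ09]. Our bounded lists are Liu's constant-bound enumerations [L15]. Our maximal theories are an ultrafilter form of the minimal largeness classes that Monin and Patey introduced to control iterated jumps [MP21]. The class $\mathcal R$ in Step 2 is their "largest partition regular subclass" construction.

**Standard facts.** We use the ultrafilter lemma, Zorn's lemma, and compactness of the space of free ultrafilters on $\omega$. We also use effective compactness: an existential quantifier over $2^\omega$ preserves $\Pi^0_1(Z)$, and a universal one preserves $\Sigma^0_1(Z)$, uniformly.

For (4) and (5) we use three textbook facts [DH10]. The effective Hausdorff dimension of $X$ is $\liminf_n K(X{\upharpoonright}n)/n$, where $K$ is prefix-free complexity. Martin-Löf random sets have dimension 1. Every PA degree computes a Martin-Löf random set.

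## 2. One statement for all five items

Pairs, strings and finite sets are identified with their canonical codes.

A *problem* consists of a set $S\subseteq\omega$ and a family $\mathcal D$ of computable sets, each of which meets $S$. No uniformity is required of $\mathcal D$. A set is *full* if it meets every $D\in\mathcal D$. A *solution* is a full subset of $S$.

- The problem is *$Z$-checkable* if there is a $Z$-c.e. family of finite sets, called *errors*, such that a full set is a solution exactly when it includes no error. This holds whenever $S$ is co-c.e. in $Z$: take the singletons outside $S$.
- The problem is *listable* if there are a number $k$ and a c.e. family of finite sets, called *lists*, with the following properties. Every list meets $S$. Every $D\in\mathcal D$ includes a list, and if $D$ is finite it includes one of size at most $k$.

**Theorem 2.** Suppose that a problem is $Z$-checkable and not listable, and that $A$ is partition generic relative to $Z$. Then there is an infinite $H\subseteq A$ such that no solution is $H$-c.e.

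*Proof of Theorem 1 from Theorem 2.*

**(2)** Let $S=B$ and $\mathcal D=\{\{m\}:m\in S\}$. The only solution is $S$, and the problem is $B$-checkable. If it were listable, then $S=\{m:\{m\}\text{ is a list}\}$ would be c.e.

**(1)** Do the same with the non-c.e. set $S=B\oplus\overline B$. This problem is $\emptyset$-checkable, with the sets $\{2n,2n+1\}$ as errors.

**(3)** Let $S=\{(n,m):m\ge f(n)\}$ and $\mathcal D=\{\{n\}\times\omega:n\in\omega\}$. The problem is $f$-checkable, and every function dominating $f$ computes a solution. If it were listable, we could compute an upper bound for $f(n)$ by searching for a list inside $\{n\}\times\omega$ and taking its largest second coordinate.

**(5)** Let $S=\{\sigma:K(\sigma)\ge\sqrt{|\sigma|}\}$ and $\mathcal D=\{\{0,1\}^n:n\in\omega\}$. The set $S$ is co-c.e., and by counting it contains a string of each length. A set of positive dimension has all but finitely many initial segments in $S$, so it computes a solution.

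If the problem were listable, we could compute from $n$ a set of at most $k$ strings of length $n$ that meets $S$. All these strings have complexity $O(\log n)$, which is a contradiction for large $n$.

**(4)** This follows from (5). ∎

## 3. Proof of Theorem 2

An *operator* is an inclusion-preserving map $\Gamma:2^\omega\to2^\omega$ for which the relation $m\in\Gamma(X)$ is $\Sigma^0_1$. In other words, it is an enumeration operator. For a free ultrafilter $U$ on $\omega$, we make three definitions.

- The *theory* $T(U)$ is the set of upward closed $\Sigma^0_1$ classes $\mathcal Q$ such that $U\subseteq\mathcal Q$.
- An operator $\Gamma$ is *$U$-full* if $\Gamma(X)$ is full for every $X\in U$.
- A set $X\subseteq\omega$ is *$U$-small* if $\Gamma(X)\subseteq S$ for some $U$-full operator $\Gamma$.

An operator $\Gamma$ is $U$-full exactly when the classes $\{X:\Gamma(X)\cap D\neq\emptyset\}$, for $D\in\mathcal D$, all belong to $T(U)$. So **the family of $U$-small sets depends only on $T(U)$**. Moreover,

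$$\text{if }\mathcal Q\in T(U)\text{ and }X\notin\mathcal Q,\text{ then }X\text{ is }U\text{-small.}\tag{$*$}$$

This is witnessed by the operator that takes the value $\omega$ on $\mathcal Q$ and $\emptyset$ elsewhere.

We note two cases of $(*)$. Finite sets are $U$-small, using the classes $\{Y:|Y|>r\}$. And if $\Gamma$ is $U$-full but $\Gamma(X)$ misses some $D\in\mathcal D$, then $X$ is $U$-small, using the class $\{Y:\Gamma(Y)\cap D\ne\emptyset\}$.

### Step 1. For every $U$, finitely many $U$-small sets cannot cover $\omega$.

Suppose that $\omega=X_1\cup\dots\cup X_k$, where each $\Gamma_i$ is $U$-full and $\Gamma_i(X_i)\subseteq S$. Call a set $L$ *unavoidable* if

$$L\ \text{ meets }\ \Gamma_1(Y_1)\cup\dots\cup\Gamma_k(Y_k)\quad\text{whenever }\ Y_1\cup\dots\cup Y_k=\omega .$$

By compactness, the finite unavoidable sets form a c.e. family, and every unavoidable set includes a finite unavoidable set. Every unavoidable set meets $S$, as we see by taking $Y_i=X_i$. Every $D\in\mathcal D$ is unavoidable, because in each cover some $Y_i$ belongs to $U$.

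Now let $D\in\mathcal D$ be finite. For each $i$ there is an $m_i\in D$ that belongs to $\Gamma_i(Y)$ for *all* $Y\in U$. Otherwise, choose for each $m\in D$ a set $Y^m\in U$ with $m\notin\Gamma_i(Y^m)$. Then $Y=\bigcap_{m\in D}Y^m$ is in $U$ and $\Gamma_i(Y)$ misses $D$, although $\Gamma_i$ is $U$-full. The set $\{m_1,\dots,m_k\}\subseteq D$ is unavoidable, again because in each cover some $Y_i$ belongs to $U$.

So the finite unavoidable sets witness that the problem is listable, a contradiction.

### Step 2. For every $U$, finitely many $U$-small sets cannot cover $A$.

Suppose that $A\subseteq X_1\cup\dots\cup X_k$, where each $\Gamma_i$ is $U$-full and $\Gamma_i(X_i)\subseteq S$. Consider the $\Pi^0_1(Z)$ class

$$\mathcal P=\{Y: |Y|\le1,\text{ or }\Gamma_i(Y)\text{ includes no error for some }i\le k\}.$$

It contains each $X_i$, because $S$ is a solution and so includes no error. All its members are $U$-small: if $\Gamma_i(Y)$ includes no error, then either $\Gamma_i(Y)\subseteq S$ or $\Gamma_i(Y)$ is not full.

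Let $\mathcal R$ be the class of sets that cannot be covered by finitely many members of $\mathcal P$. Being covered by $r$ members of $\mathcal P$ is a $\Pi^0_1(Z)$ property, uniformly in $r$, so $\mathcal R$ is $\Pi^0_2(Z)$. The complement of $\mathcal R$ contains all finite sets and is closed under subsets and finite unions. By Step 1, $\omega\in\mathcal R$. Thus $\mathcal R$ is a non-trivial partition regular class. But $A\notin\mathcal R$, which contradicts partition genericity relative to $Z$.

### Step 3. Some free ultrafilter $V\ni A$ has no $V$-small member.

For any class $\mathcal Q$, the condition $U\subseteq\mathcal Q$ is a closed condition on $U$, since it says that $X\notin U$ for every $X\notin\mathcal Q$. By compactness, every chain of theories therefore has an upper bound that is a theory. By Zorn's lemma, choose $U$ such that $T(U)$ is maximal under inclusion.

By Step 2, the set $A$ and the complements of the $U$-small sets have the finite intersection property. Extend them to an ultrafilter $V$. Then $A\in V$, and $V$ has no $U$-small member. In particular $V$ is free, and $(*)$ gives $T(U)\subseteq T(V)$.

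By maximality, $T(V)=T(U)$. So the $V$-small sets are exactly the $U$-small sets, and $V$ contains none of them.

### Step 4. Construction of $H$.

We maintain a finite set $F$ and a set $X\in V$, starting with $F=\emptyset$ and $X=A$. We only ever add elements of $X$ to $F$ and shrink $X$. Hence the union $H$ of the successive sets $F$ satisfies $F\subseteq H\subseteq F\cup X$ at all times.

Let $W_e^H$ denote the $e$th $H$-c.e. set. At stage $e$, consider the operator

$$\Gamma(Y)=\bigcup\{W_e^{F\cup E}:E\subseteq Y\text{ finite}\}.$$

- **If $\Gamma(X)\not\subseteq S$,** choose a finite $E\subseteq X$ and some $m\in W_e^{F\cup E}\setminus S$. Add $E$ to $F$, and remove from $X$ all numbers up to the use of this computation. This ensures that $m\in W_e^H$, so $W_e^H\not\subseteq S$.
- **If $\Gamma(X)\subseteq S$,** then $\Gamma$ is not $V$-full, because $X$ is not $V$-small. Choose $Y\in V$ such that $\Gamma(Y)$ is not full, and replace $X$ by $X\cap Y$. By the use principle $W_e^H\subseteq\Gamma(Y)$, so $W_e^H$ is not full.

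In both cases $X$ remains in $V$, so it is infinite. End the stage by adding an element of $X\setminus F$ to $F$.

The resulting set $H$ is an infinite subset of $A$, and no $W_e^H$ is a solution. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Further consequences

This section is not needed for Theorem 1. It shows that the same argument gives the pigeonhole theorems and the local and simultaneous avoidance theorems of [MP24, §3].

**(a) The pigeonhole theorems.** The set $\omega$ is partition generic relative to every oracle. Apply Step 3 with $A=\omega$. For any set $C$, the ultrafilter $V$ contains $C$ or $\overline C$, and Step 4 can start from any member of $V$. This gives the pigeonhole versions of all five items.

**(b) Genericity within a class.** Let $\mathcal O$ be an upward closed $\Sigma^0_1$ class that contains a part of every finite cover of $\omega$ and contains no singleton. In Theorem 2 it suffices that $A$ belong to every non-trivial $\Pi^0_2(Z)$ partition regular *subclass of $\mathcal O$*.

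Indeed, the complements of the sets outside $\mathcal O$ have the finite intersection property, so some free ultrafilter is included in $\mathcal O$. In Step 3 we may therefore choose the maximal theory $T(U)$ to contain $\mathcal O$. In Step 2 for this $U$, add to $\mathcal P$ all sets outside $\mathcal O$. They are $U$-small by $(*)$, and now $\mathcal R\subseteq\mathcal O$. The rest is unchanged.

**(c) Countably many problems.** When $Z=\emptyset$, one set $H$ works for any countable family of problems satisfying the hypotheses of Theorem 2.

Fix one such problem and any $U$ with maximal theory. We claim that $U$ itself has no $U$-small member. Step 3 with $A=\omega$ gives a $V$ with $T(V)=T(U)$ and no small member. If $\Gamma$ is $U$-full, then for every $X\in V$ the set $\Gamma(X)$ is full but is not a solution. So the upward closed $\Sigma^0_1$ class $\{X:\Gamma(X)\text{ includes an error}\}$ belongs to $T(V)=T(U)$. Hence $\Gamma(X)\not\subseteq S$ for all $X\in U$, as claimed.

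It follows that the ultrafilter containing $A$ obtained for one problem serves for all of them. In Step 4 we interleave their requirements.

**(d) Traces of closed sets.** An *$\ell$-trace* of a closed class $\mathcal C\subseteq2^\omega$ is a sequence of sets $L_n\subseteq\{0,1\}^n$, each of size at most $\ell$ and containing a string that extends to a member of $\mathcal C$.

*Let $\mathcal C$ be a nonempty $\Pi^0_1(Z)$ class with no computable $\ell$-trace for any $\ell$. If $A$ is partition generic relative to $Z$, then some infinite $H\subseteq A$ computes no $\ell$-trace of $\mathcal C$ for any $\ell$.*

This is a partition generic form of Liu's theorem on arbitrary closed sets [L15]. The treatment in [MP24] covers $Z=\emptyset$.

*Proof.* Let $S$ consist of the finite sets of strings that contain an extendible string. It is co-c.e. in $Z$. Let $D_{\ell,n}$ consist of the subsets of $\{0,1\}^n$ of size at most $\ell$, and put $\mathcal D_\ell=\{D_{\ell,n}:n\in\omega\}$. The problem $(S,\mathcal D_\ell)$ is not listable, since lists of size at most $k$ would yield a computable $k\ell$-trace.

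A set that is $U$-small for $\ell$ is also $U$-small for $\ell+1$. So, by Step 2, $A$ is not covered by finitely many sets each of which is $U$-small for some $\ell$. Step 3 then gives one $V$ for all $\ell$, and we interleave the requirements in Step 4. ∎

When $Z=\emptyset$, it is enough to assume that $\mathcal C$ has no computable 1-trace. To see this, suppose $(L_n)$ is a computable $\ell$-trace. Let $j$ be the limit superior of the number of non-extendible strings in $L_n$, and fix $n_0$ beyond which this number is at most $j$. Given $m$, search for an $n>\max(m,n_0)$ together with $j$ non-extendible strings in $L_n$. The search is effective because non-extendibility is c.e. At least one string of $L_n$ remains, and all remaining strings are extendible. Output the prefix of length $m$ of one of them. This computes a 1-trace.

Combined with (b) and (c), this recovers the theorem of [MP24, §3.3] on countably many $\Pi^0_1$ classes.
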